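\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\mono}{\hookrightarrow}

\begin{document}
\title{Non-simple localizations from the universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodr\'{\i}guez, Scherer, and Viruel obtained non-simple localizations of
finite simple groups by passing to universal central extensions. We derive
their theorem from one short lemma, which uses only the definition of such an
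extension. We also show that their hypothesis is necessary and can fail, and
we prove their companion theorem on automorphism groups without the
classification of finite simple groups.
\end{abstract}

\section*{Introduction}

By a {\em localization} we mean a homomorphism of groups $i: H\to G$ for which
\[
i^*: \Hom(G,G)\longrightarrow \Hom(H,G), \qquad f\longmapsto fi,
\]
is bijective. The basic problem, surveyed by Casacuberta in \cite{Cas}, is to
decide what $G$ inherits from $H$. Commutativity is inherited. Finiteness is
not, by work of Libman \cite{Lib2}, and Ivanov and Kadantsev have recently
given a counterexample for nilpotency \cite{IK}. The case of simplicity was
raised in \cite{Cas} and \cite{Lib1}, and settled in the negative by
Rodr\'{\i}guez, Scherer, and Viruel \cite{RSV}. Their examples, among them an
embedding of $M_{11}$ in the double cover of $M_{12}$, come from the following
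result \cite[Theorem~1.5]{RSV}. Our aim is to simplify its proof.

\bigskip\noindent
{\bf Theorem \ref{covers}} {\it Let $H\leq G$ be non-abelian finite simple
groups, and suppose that no subgroup of $G$ is a non-trivial central extension
of $H$. The inclusion $i: H\mono G$ is a localization exactly when its lift
$j:\tilde H\to\tilde G$ to the universal central extensions is one.}

\bigskip

The proof in \cite{RSV} identifies $\Hom(\tilde H,\tilde G)$ with $\Hom(H,G)$,
using $k$-invariants and pull-backs. To identify $\Hom(\tilde G,\tilde G)$ with
$\Hom(G,G)$ it needs a second argument, which starts from the normal subgroups
of $\tilde G$ and shows that its non-trivial endomorphisms are automorphisms.
The later account of Flores and Rodr\'{\i}guez \cite[Section~4]{FR}, written
with infinite groups in view, follows the same plan and quotes the fact that
$\tilde G\to G$ is a cellular cover.

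The idea of comparing these sets of homomorphisms belongs to \cite{RSV}, and
we keep it. The saving comes from noticing that the pair $(G,G)$ satisfies the
very hypothesis imposed on $(H,G)$, because a finite group has no subgroup
larger than itself. One lemma about maps into $G$ thus gives both
identifications. Its proof involves no homology or homotopy theory, and no
description of the normal subgroups or endomorphisms of $\tilde G$. The
lifting step in it is a special case of the pull-back in
\cite[Proposition~1.2]{RSV}. The factorization step has close relatives in
\cite[Proposition~1.4]{RSV} and \cite[Proposition~4.5 and Theorem~4.6]{FR}.

We add two complements. The hypothesis holds whenever $j$ is a localization
(Proposition~\ref{necessary}), but it fails for a localization
$PSp_4(3)\mono SL_5(7)$ (Example~\ref{fails}). This answers the question which
follows \cite[Remark~1.6]{RSV}.

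A comparison of orders also simplifies the second theorem of that paper,
\cite[Theorem~2.4]{RSV}.

\bigskip\noindent
{\bf Theorem \ref{auts}} {\it Let $i:H\mono G$ be a localization of
non-abelian finite simple groups. If its extension $j:\Aut(H)\mono\Aut(G)$
induces an isomorphism $\Out(H)\to\Out(G)$, then $j$ is a localization too.}

\bigskip

The original proof relies on the Schreier conjecture, hence on the
classification of finite simple groups, and the more general criteria of
\cite[Section~3]{FR} assume that $\Out(G)$ is hyperabelian. Here the
inequality $|\Out(G)|<|\Aut(H)|$ is enough. All numbered references to
\cite{RSV} and \cite{FR} are to the arXiv versions.

\section{Passing to universal central extensions}

We begin with the definitions. A {\em central extension} of $X$ is an
epimorphism $\rho:E\to X$ with central kernel. It is {\em trivial} if it
splits, in which case $E\cong\Ker\rho\times X$. (If ``non-trivial'' is read as
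``with non-trivial kernel'', the hypothesis of Theorem~\ref{covers} only gets
stronger, so that reading is covered as well.) A perfect group $X$ has a
{\em universal} central extension $p_X:\tilde X\to X$, see \cite[\S5]{Mil}. It
is defined by the following property.
\begin{itemize}
\item[(U)] For each central extension $\rho:E\to X$ there is exactly one
homomorphism $u:\tilde X\to E$ with $\rho u=p_X$.
\end{itemize}
Taking $E=A\times X$ with $A$ abelian, we get:
\begin{itemize}
\item[(P)] Every homomorphism from $\tilde X$ to an abelian group is trivial.
\end{itemize}
The lift $j$ of $i:H\to G$ is the homomorphism which satisfies
$p_G\,j=i\,p_H$.

\begin{lemma}
\label{key}
Let $X$ and $G$ be non-abelian simple groups such that no subgroup of $G$ is a
non-trivial central extension of $X$. Then every homomorphism
$\psi:\tilde X\to G$ can be written uniquely as $fp_X$ with $f:X\to G$, and
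uniquely as $p_Gu$ with $u:\tilde X\to\tilde G$.
\end{lemma}

\begin{proof}
Put $E=\psi(\tilde X)$ and $Z=\psi(\Ker p_X)$. Then $Z$ is central in $E$, and
$E/Z$ is a quotient of the simple group $X$. So either $E=Z$, or $E/Z\cong X$
and the hypothesis gives $E\cong Z\times X$. In both cases $\tilde X$ maps
onto the abelian group $Z$, whence $Z=1$ by (P). Thus $\psi=fp_X$, and $f$ is
unique because $p_X$ is onto.

Any $u$ with $p_Gu=\psi$ takes its values in $L=p_G^{-1}(E)$. If $f$ is
trivial, $L$ is abelian, and by (P) the trivial map is the only solution.
Otherwise $f:X\to E$ is an isomorphism and $\rho=f^{-1}p_G:L\to X$ is a
central extension. The equation $p_Gu=\psi$ then reads $\rho u=p_X$, and it
has exactly one solution by (U).
\end{proof}

\begin{theorem}
\label{covers}
Let $H\leq G$ be non-abelian finite simple groups, and suppose that no
subgroup of $G$ is a non-trivial central extension of $H$. The inclusion
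$i: H\mono G$ is a localization exactly when its lift $j:\tilde H\to\tilde G$
to the universal central extensions is one.
\end{theorem}

\begin{proof}
The lemma applies to $X=H$ by assumption. It also applies to $X=G$, since a
non-trivial central extension of $G$ has more than $|G|$ elements. Hence the
four horizontal maps in the diagram
\[
\begin{CD}
\Hom(G,G) @>{p_G^*}>> \Hom(\tilde G,G) @<{(p_G)_*}<< \Hom(\tilde G,\tilde G)\\
@V{i^*}VV @VV{j^*}V @VV{j^*}V\\
\Hom(H,G) @>{p_H^*}>> \Hom(\tilde H,G) @<{(p_G)_*}<< \Hom(\tilde H,\tilde G)
\end{CD}
\]
are bijections. The diagram commutes because $p_G\,j=i\,p_H$. So the left
vertical map is bijective if and only if the right one is.
\end{proof}

The main proof is now complete. The failure of simplicity follows as in
\cite[Corollary~1.7 and Example~1.8]{RSV}.

\begin{corollary}
\label{nonsimple}
Let $H\leq G$ be non-abelian finite simple groups with $\tilde H=H$. Then
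$H\mono G$ is a localization exactly when its lift $H\mono\tilde G$ is one.
\end{corollary}

\begin{proof}
By (U), every central extension of $H$ splits.
\end{proof}

To check examples we use a remark from the introduction of \cite{RST}. A
non-trivial endomorphism of a finite simple group is an automorphism. An
inclusion $H\mono G$ of finite simple groups is therefore a localization if
and only if $\Aut(G)$ acts simply transitively on the embeddings of $H$ in $G$.

\begin{example}
{\rm According to \cite{Atlas}, the group $M_{11}$ equals its universal
central extension and has only inner automorphisms. The group $M_{12}$
contains $24$ copies of it, permuted transitively by $\Aut(M_{12})$. Thus
$\Aut(M_{12})$, which has order $24\,|M_{11}|$, is transitive on the
$24\,|M_{11}|$ embeddings, and $M_{11}\mono M_{12}$ is a localization. By the
corollary so is $M_{11}\mono\tilde M_{12}$. Its target has a center of order
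$2$ and is not simple.}
\end{example}

We turn to the role of the hypothesis. Here we need one more standard fact:
every central extension of $\tilde H$ splits \cite[Theorem~5.3]{Mil}.

\begin{proposition}
\label{necessary}
Let $H\leq G$ be non-abelian finite simple groups. If the lift
$j:\tilde H\to\tilde G$ of the inclusion $i$ is a localization, then no
subgroup of $G$ is a non-trivial central extension of $H$.
\end{proposition}

\begin{proof}
Let $\rho:E\to H$ be a central extension with $E\leq G$, and let
$\psi:\tilde H\to E$ satisfy $\rho\psi=p_H$. The pull-back of $p_G$ along
$\psi$ is a central extension of $\tilde H$. It splits, so $\psi$ lifts to
$\tilde G$. As $j$ is a localization, we get $\psi=p_G\Phi j$ for some
endomorphism $\Phi$ of $\tilde G$. Lemma~\ref{key} with $X=G$ gives
$p_G\Phi=fp_G$ for some $f:G\to G$. Hence $\psi=fp_Gj=fip_H$. It follows that
$fi$ maps $H$ into $E$ and is a section of $\rho$.
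\end{proof}

\begin{example}
\label{fails}
{\rm Let $H=PSp_4(3)\cong U_4(2)$ and $G=SL_5(7)$. Since $5$ is prime to
$|\F_7^\times|$, the group $G$ is simple and $GL_5(7)=G\times\F_7^\times$.
Moreover $\Aut(G)=G\rtimes\langle\tau\rangle$, where $\tau$ is the inverse
transpose \cite[Section~3.3]{Wil}.

By \cite{Atlas}, the only non-trivial irreducible characters of $H$ of degree
at most $5$ are two distinct, complex conjugate characters of degree $5$. The
non-split double cover $Sp_4(3)$ has a faithful irreducible character of
degree $4$. All three have values in $\Z[e^{2\pi\sqrt{-1}/3}]$, a ring which
maps onto $\F_7$. In characteristic prime to the group order, the absolutely
irreducible representations correspond bijectively to the complex ones by
reduction of characters, and each is realized, uniquely up to equivalence,
over any finite field containing its traces \cite[Chapters~9 and~15]{Isa}.
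This applies here, as $|Sp_4(3)|=2^7\cdot3^4\cdot5$.

So $H$ has exactly two non-trivial representations of dimension $5$ over
$\F_7$, and they are absolutely irreducible and dual to each other. Their
images lie in $G$ because $H$ is perfect. The embeddings of $H$ in $G$ thus
form two conjugacy classes, each of size $|G|$ by Schur's lemma, and $\tau$
exchanges these classes. Hence any embedding $H\mono G$ is a localization.
However, $Sp_4(3)\leq SL_4(7)\leq G$. By Proposition~\ref{necessary} the lift
$\tilde H\to\tilde G$ is not a localization.}
\end{example}

\section{Passing to automorphism groups}

In this section a non-abelian simple group $X$ is regarded as a normal
subgroup of $\Aut(X)$, so that $axa^{-1}=a(x)$ for $a\in\Aut(X)$ and $x\in X$.
A normal subgroup $N$ of $\Aut(X)$ which does not contain $X$ satisfies
$[N,X]\leq N\cap X=1$, and is therefore trivial. The next lemma takes the
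place of the Schreier conjecture.

\begin{lemma}
\label{count}
Let $X$ and $G$ be non-abelian finite simple groups with
$|\Out(G)|<|\Aut(X)|$. Then every homomorphism $\Aut(X)\to\Aut(G)$ maps $X$
into $G$.
\end{lemma}

\begin{proof}
The composite $\Aut(X)\to\Out(G)$ cannot be injective, so its kernel
contains~$X$.
\end{proof}

We recall from \cite{RST} how a localization $i:H\mono G$ of non-abelian
simple groups is extended. For $a\in\Aut(H)$, let $j(a)$ be the endomorphism
of $G$ with $j(a)\,i=i\,a$. By uniqueness, $j$ respects identities and
composition, and takes conjugation by $h$ to conjugation by $i(h)$. Since
$j(a)$ determines $a$, we obtain a monomorphism $j:\Aut(H)\mono\Aut(G)$
extending $i$. It is the only homomorphism which does so, as one sees by
applying such a homomorphism to $aha^{-1}=a(h)$. The two cases in the
following proof are those of \cite{RSV}.

\begin{theorem}
\label{auts}
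Let $i:H\mono G$ be a localization of non-abelian finite simple groups. If its
extension $j:\Aut(H)\mono\Aut(G)$ induces an isomorphism $\Out(H)\to\Out(G)$,
then $j$ is a localization too.
\end{theorem}

\begin{proof}
View $A=\Aut(H)$ as a subgroup of $B=\Aut(G)$ through $j$. Since
$A/H\to B/G$ is an isomorphism, $B=AG$ and Lemma~\ref{count} applies to both
$X=H$ and $X=G$. We show that each $\varphi:A\to B$ has exactly one extension
to~$B$.

Suppose that $\varphi(H)=1$. Any extension kills $H$, hence also the simple
group~$G$. We are thus extending a map $A/H\to B$ along the isomorphism
$A/H\to B/G$, which can be done in exactly one way.

Otherwise $\varphi$ restricts, by the lemma, to a non-trivial map $H\to G$.
This extends to an automorphism $b$ of $G$. After composing $\varphi$ with
conjugation by $b^{-1}$, we may assume that $\varphi$ fixes $H$ pointwise. For
$a\in A$ and $h\in H$ we then have
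\[
\varphi(a)\,h\,\varphi(a)^{-1}=\varphi(aha^{-1})=aha^{-1}.
\]
The automorphisms $\varphi(a)$ and $a$ of $G$ agree on $H$, so they are equal
because $i$ is a localization. Hence the identity of $B$ extends $\varphi$.
Any extension maps $G$ into $G$ by the lemma and fixes $H$ pointwise, so it
fixes $G$ pointwise. It also fixes $A$ pointwise, and is therefore the
identity of $B=AG$.
\end{proof}

\end{document}
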